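\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\EG}{\E_{\cG}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ld}{L^{\dagger}}
\newcommand{\LN}{L^{(N)}}
\newcommand{\Lm}{\mathsf{L}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\rout}{\rho_N^{\mathrm{out}}}
\newcommand{\rin}{\rho_N^{\mathrm{in}}}
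\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sharp Convergence Rates for Learning Linear Operators\\ with Unknown Eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the cost of not knowing the eigenvectors when a possibly unbounded self-adjoint operator is learned from Gaussian inputs and outputs in white noise. De Hoop, Kovachki, Nelsen, and Stuart obtained convergence rates for a known eigenbasis and asked whether that assumption can be removed. Under their remaining hypotheses, every estimator is shown to converge arbitrarily slowly for some truth. For operators that commute, exactly or approximately, with an unknown input covariance, the minimax risk is determined up to constants, including all logarithmic factors and for all degrees of distribution shift. One explicit posterior attains it without knowledge of any basis or smoothness parameter. In the commuting case with regularly spaced covariance eigenvalues, the nonparametric known-basis rate survives if and only if the smoothness exponents of the inputs and the operator sum to at least one half.
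\end{abstract}

\section{Introduction}\label{sec:intro}
The theory of operator learning is most complete when coordinates adapted to the unknown operator are available in advance. This paper concerns the situation in which they must be found from the data. Let $H$ be a real, separable, infinite-dimensional Hilbert space, and let $\Ld$ be a self-adjoint, possibly unbounded, operator on $H$.

\paragraph{Main Problem.}
\emph{Let $x_n\sim\normal(0,\Lambda)$ and the Gaussian white noises $\xi_n$ all be independent, and let $\gamma>0$ be known. From the data $D_N=\{(x_n,y_n)\}_{n=1}^N$, where
\begin{equation}\label{eq:model}
y_n=\Ld x_n+\gamma\xi_n,
\end{equation}
estimate $\Ld$ without knowing $\Lambda$ or any eigenvector of $\Ld$.}

\medskip
Our starting point is the main theorem of de Hoop, Kovachki, Nelsen, and Stuart \cite[Thm.~1.3]{dKNS}. It assumes that $\Ld=\sum_j l_j\varphi_j\otimes\varphi_j$ in a \emph{known} orthonormal basis and that
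\begin{equation}\label{eq:old}
\textstyle\sum_j j^{2s}l_j^2<\infty,\qquad \ip{\varphi_j}{\Lambda\varphi_j}\asymp j^{-2\al},\qquad \al>1/2.
\end{equation}
Let $0\le\al'<\al+1/2$ and $\min\{\al,\al'\}+s>0$. For a Gaussian prior tuned to $s$, a posterior draw $L$ then has expected test error $\E\sum_j j^{-2\al'}\|(L-\Ld)\varphi_j\|^2$ of order at most
\begin{equation}\label{eq:oldrate}
N^{-\frac{2(\al'+s)}{2(\al+s)+1}}.
\end{equation}
Here $\al'$ is the smoothness of the test inputs. Removing the known basis while keeping rates is posed as an open direction in \cite[sect.~5]{dKNS}. We therefore ask:
\begin{center}
\emph{When does the rate \eqref{eq:oldrate} survive without the basis, and what replaces it otherwise?}
\end{center}

\subsection{Key ideas}
This subsection is informal.

\subsubsection{The inputs supply coordinates}
Following a suggestion in \cite[sect.~5]{dKNS}, we write $\Ld$ in the eigenbasis of the sample covariance of the inputs. Given the inputs, \eqref{eq:model} is then exactly a Gaussian sequence model for the matrix entries. This matrix is random, and it is not diagonal even when $\Ld$ commutes with $\Lambda$.

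\subsubsection{Empirical eigenvectors mix locally}
For polynomial spectra, perturbation theory controls the $k$th empirical eigenvector only up to $k\approx\sqrt N$. We prove a bound that holds almost up to $k=N$. Apart from mass $O(k^2/(Nm))$, the $k$th eigenvector of $\Lambda$ lies in the span of $O(m)$ consecutive empirical eigenvectors. Near frequency $J>\sqrt N$, a diagonal operator thus acquires bandwidth $J^2/N$ and has $J^3/N$ effective parameters. Balancing the variance $J^3/N^2$ against the squared bias $J^{-2(\al+s)}$ produces a new rate.

\subsection{Main result}
The following special case conveys the main message.

\begin{theorem}[learning without the eigenbasis]\label{thm:intro}
Let $\al>1/2$, $0\le\al'<\al+1/2$, $\min\{\al,\al'\}+s>0$, and $R>0$.
\begin{enumerate}
\item[(i)] Under \eqref{eq:old} alone, no estimator has any rate of convergence, even if $\Lambda$ is known, $\Ld$ has rank one, and constants may depend on $\Ld$.
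\item[(ii)] Consider all pairs $\Lambda=\sum_j j^{-2\al}\varphi_j\otimes\varphi_j$ and $\Ld=\sum_j l_j\varphi_j\otimes\varphi_j$, where $\{\varphi_j\}$ is an arbitrary unknown orthonormal basis and $\sum_j j^{2s}l_j^2\le R^2$. Then
\[
\inf_{\widehat L}\sup_{(\Lambda,\Ld)}\E\sum_j j^{-2\al'}\|(\widehat L-\Ld)\varphi_j\|^2\asymp
\begin{cases}
N^{-\frac{2(\al'+s)}{2(\al+s)+1}},&\text{if }\al+s\ge1/2,\\[1mm]
N^{-\frac{4(\al'+s)}{2(\al+s)+3}},&\text{if }\al+s<1/2.
\end{cases}
\]
The upper bound is attained by draws from a posterior whose prior depends only on $N$, $\gamma$, and the inputs.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:upper} and~\ref{thm:lower} cover every $\al'\ge0$. They allow the $k$th covariance eigenvalue to lie in a cluster of size $k^\kappa$, and they allow $\Ld$ to be non-diagonal, with off-diagonal decay of order $r$. The minimax exponent is then
\begin{equation}\label{eq:exponent}
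\min\Bigl\{\frac{2(\al'+s)}{2(\al+s)+1+\kappa},\ \frac{4(\al'+s)}{2(\al+s)+3},\ \frac{2r}{2r+1}\Bigr\}.
\end{equation}
The three terms come from estimating $\Ld$ within the clusters, from estimating the eigenvectors of $\Lambda$, and from estimating the off-diagonal part of $\Ld$.

\subsection{Examples}
The conditions (A1)--(A3) used here are stated in Assumption~\ref{ass:main}.

\subsubsection{Functions of an unknown elliptic operator}
Let $A\ge0$ be a self-adjoint second order elliptic operator with unknown smooth coefficients on a closed manifold of dimension $\mathsf d$. Let $\Lambda=(\id+A)^{-\al\mathsf d}$ and $\Ld=f(A)$. The Weyl law with sharp remainder gives (A1) and (A2) with $\kappa=1-1/\mathsf d$, and (A3) is just the first condition in \eqref{eq:old}. For $\mathsf d\ge2$, the exponent \eqref{eq:exponent} equals $\min\{2(\al'+s)/(2\al+2s+2-1/\mathsf d),1\}$.

\subsubsection{Variable coefficients}
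On $L^2(0,1)$, let $\Lambda$ be a Mat\'ern covariance in the sine basis. Let $\Ld h=-(ah')'$ with Dirichlet conditions and $a$ smooth and positive. Operators of this form were studied only numerically in \cite[sect.~4.2]{dKNS}. The matrix of $\Ld$ is $\pi^2jk(a_{j-k}+a_{j+k})$, where $a_n=\int_0^1a(z)\cos(n\pi z)\,dz$. Since $j\le k(1+j-k)$ for $j\ge k$, (A3) holds with $\kappa=0$ and any $s<-5/2$ if $\sum_n n^{2r+2}a_n^2<\infty$. When $a$ has a smooth even periodic extension, $r$ is arbitrarily large. The diagonal rate \eqref{eq:oldrate} then holds for this non-diagonal operator whenever $\al+s\ge1/2$.

\subsection{Related work}
\paragraph{Linear operator learning.}
Jin, Lu, Blanchet, and Ying \cite{JLBY} find minimax rates for Hilbert--Schmidt operators between Sobolev-type spaces. Their exponent is the minimum of an input and an output exponent, as is \eqref{eq:exponent} for $\kappa=1$. Chen and Sanz-Alonso treat pseudo-differential operators \cite{CS1}, where they also use self-adjointness to reduce variance, and operator norm balls \cite{CS2}. Chen, Li, and Sanz-Alonso \cite{CLS} construct a posterior that adapts over such balls. These three papers use given wavelet or Fourier coordinates and obtain operator norm rates up to logarithms. Their classes and losses differ from ours, so neither set of results contains the other. To our knowledge, the cost of learning the diagonalizing basis has not been determined before.

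\paragraph{Empirical eigenvectors.}
Principal component estimators for functional responses are studied in \cite{CM,IK}, with $H$-valued noise and Hilbert--Schmidt truths. Perturbation bounds under relative gap conditions are proved in \cite{JW}. Beyond that regime, eigenvector overlaps are known in random matrix theory to follow a Cauchy profile; see \cite{LP} for sample covariance matrices and \cite{Ben} for deformed Wigner matrices. That picture motivates Lemma~\ref{lem:local}. Its input, Lemma~\ref{lem:count}, is an estimate of the type introduced by Wegner \cite{Weg}. Rotating the eigenbasis is a familiar route to lower bounds in principal component analysis \cite{Wahl}.

\paragraph{Bayesian nonparametric statistics.}
The analysis in \cite{dKNS} builds on \cite{KVZ}. Our prior combines known devices. These are blocks that grow away from the diagonal \cite{CY}, block priors that adapt without logarithmic loss \cite{GZ}, and Zellner's scaling of a Gaussian prior by the design.

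\subsection{Contributions}
\begin{enumerate}
\item[(C1)] We show that the main theorem of \cite{dKNS} fails, for every estimator and every rate, if the known basis is simply dropped.
\item[(C2)] We find the minimax risk up to constants on a scale of classes that runs from exact commutation to no off-diagonal decay, and from regular spacing to no gap condition.
\item[(C3)] We construct one explicit posterior that attains this risk on all of these classes with $r>0$, simultaneously for all $\al'$.
\item[(C4)] We isolate the part of the risk that is caused by not knowing $\Lambda$.
\end{enumerate}

\subsection{Outline}
Section~\ref{sec:setup} defines the posterior, and section~\ref{sec:theory} states the results. Section~\ref{sec:conclusion} concludes. The main proofs are in Appendix~\ref{app:main}, their lemmas in Appendix~\ref{app:lemmas}, and the remaining proofs in Appendix~\ref{app:aux}.

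\section{Setup}\label{sec:setup}
\subsection{Preliminaries}
We write $\hs{\cdot}$ for the Hilbert--Schmidt norm, $\preceq$ for the order of self-adjoint operators, and $\wedge,\vee$ for minimum and maximum. The letters $J,J',K$ always denote \emph{dyadic} integers $1,2,4,\dots$, which we call levels. Constants $c,C$, and those in $\lesssim$ and $\asymp$, depend only on $\gamma$ and the parameters in Assumption~\ref{ass:main}. The sample size $N$ is assumed large in terms of the same quantities. We use standard Gaussian inequalities \cite{Bog}: concentration of Lipschitz functions, the Poincar\'e inequality $\operatorname{Var}f\le\E\|\nabla f\|^2$, and the equivalence of moments of polynomials of fixed degree.

\subsection{Bayesian inference}
\paragraph{Coordinates.}
Let $X=(x_1,\dots,x_N)$ and $\hL=N^{-1}\sum_n x_n\otimes x_n$. Almost surely (a.s.), $\hL$ has nonzero eigenvalues $\mu_1>\dots>\mu_N$, with orthonormal eigenvectors $\psi_1,\dots,\psi_N$. For self-adjoint $L$ and $a\ge b$, set
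\[
\theta_{ab}(L)=\omega_{ab}\ip{\psi_a}{L\psi_b},\qquad
\omega_{ab}^2=\begin{cases}N(\mu_a+\mu_b)/\gamma^2,&a>b,\\ N\mu_b/\gamma^2,&a=b.\end{cases}
\]
Let $M$ be the largest dyadic integer not exceeding $N/\log N$. For dyadic $J,h\le M/4$, define the \emph{block}
\[
B(J,h)=\{(a,b):J\le b<2J,\ h\le a-b+1<2h\}.
\]
The blocks are disjoint, have size $|B(J,h)|=Jh$, and involve only indices below $M$.

\paragraph{Prior.}
Given $X$, the operator $L$ is self-adjoint with range in the span of $\{\psi_a\}_{a<M}$, and $\theta_{ab}=0$ outside the blocks. The vectors $\theta_B=(\theta_{ab})_{(a,b)\in B}$ are independent. Each is either zero or drawn from $\normal(0,N\id)$, with odds $e^{-2|B|}(N+1)^{|B|/2}$ in favor of the latter.

\paragraph{Posterior.}
Put $Y_{ab}=\sum_n\ip{y_n}{\psi_a}\ip{x_n}{\psi_b}$. Define $Z_{ab}=(Y_{ab}+Y_{ba})/(\gamma^2\omega_{ab})$ for $a>b$ and $Z_{bb}=Y_{bb}/(\gamma^2\omega_{bb})$. Write $\theta^\dagger=\theta(\Ld)$ and $g=N/(N+1)$.

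\begin{fact}[posterior]\label{fact:post}
Given $X$, it holds that $Z=\theta^\dagger+\xi$ with $\xi$ standard Gaussian. A posterior draw $\LN$ has independent blocks
\begin{equation}\label{eq:post}
\theta_B=\chi_B\,(gZ_B+\sqrt g\,\xi'_B).
\end{equation}
Here $\xi'$ is a fresh standard Gaussian vector, and $\chi_B\in\{0,1\}$ is independent of $\xi'$ and equals one with odds $\exp(g\|Z_B\|^2/2-2|B|)$.
\end{fact}

\paragraph{Test error.}
We measure error by
\[
\|T\|_{\al'}^2=\hs{T\Lambda^{\al'/(2\al)}}^2.
\]
This is the mean squared prediction error for test inputs with covariance $\Lambda^{\al'/\al}$. The choice $\al'=\al$ gives the excess risk. Corollary~\ref{cor:test} treats other test distributions.

\section{Convergence rates}\label{sec:theory}
\subsection{Main assumptions}
\begin{assumption}\label{ass:main}
Fix $\al>1/2$, $\al'\ge0$, $s>-(\al\wedge\al')$, $\kappa\in[0,1]$, $r\in[0,\infty]$, $R>0$, and $c_1\ge3$. The covariance $\Lambda$ has an orthonormal eigenbasis $\{\phi_k\}$, contained in the domain of $\Ld$, with nonincreasing eigenvalues $\lambda_k=d_k^{-2\al}$. With $\Lm_{jk}=\ip{\phi_j}{\Ld\phi_k}$, the following hold.
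\begin{enumerate}
\item[(A1)] \emph{(smoothness of data)} $k/c_1\le d_k\le c_1k$ for all $k$.
\item[(A2)] \emph{(size of clusters)} $\#\{j:d_k\le d_j\le d_k+k^\kappa\}\le c_1k^\kappa$ for all $k$.
\item[(A3)] \emph{(smoothness of the truth)}
\[
\sum_{j\ge k}k^{2s}\Bigl(1\vee\frac{d_j-d_k}{k^\kappa}\Bigr)^{2r}\Lm_{jk}^2\le R^2.
\]
\end{enumerate}
For $r=\infty$, (A3) means that $\Lm_{jk}=0$ when $d_j-d_k>k^\kappa$ and that $\sum_{j\ge k}k^{2s}\Lm_{jk}^2\le R^2$.
\end{assumption}

Let $\cC_{\kappa,r}$ be the class of all such pairs $(\Lambda,\Ld)$. Let $\cC_\kappa^{\rm com}\subset\cC_{\kappa,\infty}$ consist of those for which the assumption holds in a basis that also diagonalizes $\Ld$. On $\cC_\kappa^{\rm com}$, conditions (A1) and (A3) are the hypotheses \eqref{eq:old}. Since $\|T\|_{\al'}^2\asymp\sum_kk^{-2\al'}\|T\phi_k\|^2$, the test error is also that of \cite{dKNS}. For $\kappa=1$, (A2) follows from (A1) after enlarging $c_1$, so this case imposes no gap condition.

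The assumption implies $\sum_k\lambda_k\|\Ld\phi_k\|^2\lesssim1$ and $\|\Ld\|_{\al'}\lesssim1$. Because $\Ld$ is closed, the $x_n$ and $\psi_a$ lie in its domain a.s.

\subsection{Expectation bounds}
Throughout, we abbreviate
\[
\beta=\al+s,\qquad\beta'=\al'+s,\qquad u=2\beta+1+\kappa,\qquad\eta=\frac{2r}{2r+1}\in[0,1].
\]
Let $\Phi(n;x,y)=n^{-(x\wedge y)}$ if $x\ne y$, and $\Phi(n;y,y)=(n^{-1}\log n)^y$. The rate is
\begin{equation}\label{eq:rate}
\rho_N=\rout+\rin,\qquad
\rout=\Phi\Bigl(N;\frac{2\beta'}{u},\eta\Bigr),\qquad
\rin=\Phi\Bigl(N^2;\frac{2\beta'}{2\beta+3},\frac12\Bigr).
\end{equation}

\begin{theorem}[upper bound]\label{thm:upper}
If $r\in(0,\infty]$, then
\[
\sup_{(\Lambda,\Ld)\in\cC_{\kappa,r}}\E\|\LN-\Ld\|_{\al'}^2\lesssim\rho_N,
\]
where the expectation is over the data and the posterior. The same bound holds for the posterior mean.
\end{theorem}

\begin{theorem}[minimax lower bound]\label{thm:lower}
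For $r\in[0,\infty]$, every possibly randomized estimator $\widehat L$ satisfies
\[
\sup_{(\Lambda,\Ld)\in\cC_{\kappa,r}}\E\|\widehat L-\Ld\|_{\al'}^2\gtrsim\rho_N.
\]
For $r=\infty$, the supremum may be restricted to $\cC_\kappa^{\rm com}$.
\end{theorem}

For $\kappa=0$ and $r=\infty$, the term $\rout$ equals the known-basis rate of \cite[Thm.~3.3]{dKNS} with the best prior, in all three of its regimes. If also $\beta\ge1/2$, then $\rin\lesssim\rout$. Neither the basis nor $s$ is then needed to attain that rate. In general, $\rin$ is exactly the price of not knowing $\Lambda$.

\begin{proposition}[known covariance]\label{prop:known}
Let $r>0$. If estimators may depend on $\Lambda$, then the minimax risk over $\cC_{\kappa,r}$ has order $\rout$.
\end{proposition}

\subsection{Posterior contraction}
\begin{corollary}[general test distributions]\label{cor:test}
Let $(\Lambda,\Ld)\in\cC_{\kappa,r}$ with $r>0$, and let $\Lambda'$ be a bounded covariance operator. Suppose that $\Lambda'\preceq C\Lambda^{\al'/\al}$, or that $\Ld$ is diagonal in $\{\phi_k\}$ and $\ip{\phi_k}{\Lambda'\phi_k}\le Ck^{-2\al'}$. Then
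\[
\E\hs{(\LN-\Ld)\Lambda'^{1/2}}^2\lesssim\rho_N.
\]
By Markov's inequality, the posterior contracts at rate $\rho_N^{1/2}$ in this prediction norm.
\end{corollary}

\subsection{Necessity of an additional hypothesis}
For $r=0$, Theorem~\ref{thm:lower} rules out uniform consistency. The next result shows that under \eqref{eq:old} even rates for a fixed truth are impossible.

\begin{theorem}[arbitrarily slow convergence]\label{thm:slow}
Let $\Lambda=\sum_kk^{-2\al}\phi_k\otimes\phi_k$ be known. For any estimators $\widehat L_N$ and any positive $\delta_N\to0$, there is an orthonormal basis $\{\varphi_j\}$ with
\[
\tfrac12j^{-2t}\le\ip{\varphi_j}{\Lambda^{t/\al}\varphi_j}\le4^tj^{-2t}\qquad\text{for all }j\ge1\text{ and }t\ge0
\]
such that $\Ld=\varphi_1\otimes\varphi_1$ satisfies
\[
\limsup_{N\to\infty}\delta_N^{-1}\,\E\|(\widehat L_N-\Ld)\phi_1\|^2=\infty.
\]
Moreover, $\phi_1\in\operatorname{span}\{\varphi_1,\varphi_2\}$. Hence the same conclusion holds for $\|\widehat L_N-\Ld\|_{\al'}^2$ and for $\sum_jj^{-2\al'}\|(\widehat L_N-\Ld)\varphi_j\|^2$.
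\end{theorem}

\section{Conclusion}\label{sec:conclusion}
A known eigenbasis cannot simply be dropped, but it can be replaced by exact or approximate commutation with an unknown input covariance. The minimax risk is then \eqref{eq:rate}, and a single posterior attains it.

\paragraph{Other designs and noises.}
Like Theorem~1.3 of \cite{dKNS}, our results concern Gaussian inputs and white noise. Our proofs use Gaussianity and do not cover the other designs treated in \cite[sect.~3]{dKNS}. Higher moments of a non-Gaussian design can carry further information about the basis, so the term $\rin$ may change there.

\appendix
\section{Proofs of main results}\label{app:main}
We first fix notation for this appendix and the next.

\paragraph{Projections.}
Let $P_K$ project onto $\operatorname{span}\{\phi_k:K\le k<2K\}$. Let $Q_a=\psi_a\otimes\psi_a$ for $a\le N$. Let $Q_{N+1}$ project onto $\ker\hL$, and set $\mu_{N+1}=0$. Write $Q_A=\sum_{a\in A}Q_a$. Define $\hP_J=Q_{[J,2J)}$ for $J<M$ and $\hP_M=Q_{[M,N+1]}$, so that $\sum_{J\le M}\hP_J=\id$. Symbols such as $\hP_{\ge J}$ denote partial sums of this decomposition. Using (A1), fix a dyadic constant $C_0\ge4$ such that
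\begin{equation}\label{eq:C0}
\lambda_j\le\lambda_k/8\qquad\text{whenever }j\ge C_0k/2.
\end{equation}
Subscripts such as $w_k$ and $\hL_{kl}$ denote coordinates in $\{\phi_k\}$. A \emph{submatrix} of $\Ld$ is obtained by replacing some of the $\Lm_{jk}$ by zero. Its rows are square summable, and it acts on vectors row by row.

\paragraph{A likely event.}
Let $\cG$ be the event that $\frac12(\Lambda+t)\preceq\hL+t\preceq\frac32(\Lambda+t)$ for $t=\lambda_M/2$, and hence for all larger $t$. By the min-max principle, $\cG$ is contained in
\[
\cG_0=\{\lambda_a/4\le\mu_a\le2\lambda_a\text{ for all }a\le M\}.
\]
Lemma~\ref{lem:far} gives $\P(\cG^c)\le e^{-cN}$. We write $\EG[\,\cdot\,]=\E[\mathbf 1_\cG\,\cdot\,]$.

\paragraph{Sign symmetry.}
A \emph{multiplier} is an operator $F=\sum_af_aQ_a$, where the $f_a\in[-1,1]$ are measurable functions of $\mu=(\mu_a)$. Changing the sign of the $k$th coordinate of every input preserves the law of $X$, the vector $\mu$, and the event $\cG$. For $P=\id$ or $P=P_K$, it changes the sign of $\ip{PF\phi_j}{PF\phi_k}$ for all $j\ne k$. Therefore
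\begin{equation}\label{eq:sign}
\E\|PFv\|^2=\sum_k\E\bigl[v_k^2\|PF\phi_k\|^2\bigr],\qquad
\E\hs{TFP}^2=\sum_k\|T\phi_k\|^2\,\E\|PF\phi_k\|^2.
\end{equation}
Here $v$ is a bounded $H$-valued function of $\mu$, and $T$ is a deterministic submatrix of $\Ld$. The second identity is the first applied to each row of $T$. Both also hold for $\EG$.

\subsection{Proof of Theorem~\ref{thm:intro}}
Part (i) is Theorem~\ref{thm:slow}. The pairs in part (ii) belong to $\cC_0^{\rm com}$, and they include all pairs used below to prove Theorem~\ref{thm:lower} for $\kappa=0$ and $r=\infty$. For $\al'<\al+1/2$, the rate \eqref{eq:rate} has the stated order.\qed

\subsection{Proof of Theorem~\ref{thm:upper}}
The claim for the posterior mean follows from the claim for draws by Jensen's inequality. Call a quantity \emph{negligible} if it is $O(N^{-1}+N^{-2\beta'}\log^CN)$. Since $u>1$, negligible quantities are $O(\rout)$.

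\paragraph{Step 1: reductions.}
By \eqref{eq:post},
\[
\hs{\LN}^2\lesssim(N\mu_M)^{-1}\Bigl(\sum_n\|\Ld x_n\|^2+\|\xi\|^2+\|\xi'\|^2\Bigr).
\]
By interlacing, $(N\mu_M)^{-1}\le\lambda_M^{-1}\tr(\mathsf W^{-1})$ for a standard $M\times M$ Wishart matrix $\mathsf W$ with $N$ degrees of freedom. The diagonal entries of $\mathsf W^{-1}$ are inverse $\chi^2_{N-M+1}$ variables. Thus $\E\hs{\LN}^4\le N^C$, and by the Cauchy--Schwarz inequality the error on $\cG^c$ is negligible.

Let $L^0$ be the submatrix of $\Ld$ with $j\wedge k<C_0M$. By (A3) it is Hilbert--Schmidt, and $\|\Ld-L^0\|_{\al'}^2\lesssim M^{-2\beta'}$ is negligible. It remains to bound $\EG\|\Delta\|_{\al'}^2$ for the self-adjoint operator $\Delta=\LN-L^0$.

\paragraph{Step 2: remote frequencies.}
Fix $J\le M$. Split $\Ld=L^{\rm lo}+L^{\rm mid}+L^{\rm hi}$ according to whether $j\wedge k$ lies below, in, or above $[J/C_0,C_0J)$. Let $R_J^2$ be the part of the sum in (A3) with $k$ in this interval. Then
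\[
\textstyle\sum_JR_J^2\lesssim1\qquad\text{and}\qquad\hs{L^{\rm mid}}^2\lesssim J^{-2s}R_J^2.
\]
Put $e_J=J^{1-2(s\wedge\al)}/N$. The operator $L^{\rm lo}$ is its lower triangular part plus the adjoint of its strictly lower triangular part. Both of these parts have only columns $k<J/C_0$. So \eqref{eq:sign} and Lemma~\ref{lem:far} give
\begin{equation}\label{eq:lo}
\EG\hs{\hP_{\ge J}L^{\rm lo}\hP_{\ge J}}^2\lesssim\frac JN\sum_{k<J/C_0}\sum_{j\ge k}(k/J)^{2\al}\Lm_{jk}^2\lesssim e_J.
\end{equation}
Likewise, if $J<M$ and $T$ is a submatrix of $L^{\rm hi}$, then
\begin{equation}\label{eq:hi}
\EG\hs{T\hP_J}^2\lesssim\frac{J}{N\lambda_J}\sum_{j\ge k\ge C_0J}\lambda_k\Lm_{jk}^2\lesssim\frac{J^{1-2s}}N\le e_J.
\end{equation}
The sum $\sum_{J\le M}J^{-2\al'}e_J$ is negligible because $\al>1/2$.

\paragraph{Step 3: one level.}
Let $\cE_J=\EG\hs{\hP_{\ge J}\Delta\hP_J}^2$. Define
\[
U_J=R_J^{2-2\eta}(J^u/N)^\eta,\qquad V_J=R_JJ^{\beta+3/2}/N,\qquad
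e_J'=e_J+\frac{J^{2\al}e^{-cJ}}N+\frac{J^{-2s}}{N^2}.
\]
We claim that
\begin{equation}\label{eq:level}
\cE_J\lesssim J^{-2s}\bigl((R_J^2\wedge U_J)+(R_J^2\wedge V_J)\bigr)+e_J'.
\end{equation}

If $J\ge M/2$, then $\hP_{\ge J}\LN\hP_J=0$. Step 2 gives $\cE_J\lesssim J^{-2s}R_J^2+e_J$, since $L^0$ has no high part when $J=M$. This proves \eqref{eq:level}, because here $J^u/N\ge R_J^2$ and so $U_J\ge R_J^2$.

Now let $J\le M/4$. On $\cG$, we have $\omega_{ab}^2\asymp NJ^{-2\al}$ on the blocks $B(J,h)$. Take an integer $0\le m_*\le M/4$. The blocks with $h\le m_*$ have total size at most $2Jm_*$, and they contain all pairs with $J\le b<2J$ and $0\le a-b<m_*$. Apply Lemma~\ref{lem:block}, bounding the minimum there by $|B|$ on these blocks and by $\|\theta_B^\dagger\|^2$ on the others. Use \eqref{eq:hi} for $\Ld-L^0$, and Step 2 for the terms $N^{-2}\|\theta_B^\dagger\|^2$. This yields
\begin{equation}\label{eq:oracle}
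\cE_J\lesssim\frac{J^{2\al+1}m_*}N+\EG\sum_{J\le b<2J}\ \sum_{a\ge b+m_*}\hs{Q_a\Ld Q_b}^2+e_J'.
\end{equation}
By \eqref{eq:lo} and \eqref{eq:hi}, we may replace $\Ld$ by $L^{\rm mid}$ in \eqref{eq:oracle}. The choice $m_*=0$ gives $\cE_J\lesssim J^{-2s}R_J^2+e_J'$, which proves \eqref{eq:level} if $R_J^2<J^u/N$.

Otherwise set
\[
m=(C_0J)^\kappa(NR_J^2/J^u)^{1-\eta}+R_JJ^{1/2-\beta}.
\]
Then $m\ge(C_0J)^\kappa$ and $J+m\lesssim N^{1/u}+N^{1-\eta}=o(N/\log^2N)$. Let $T$ be the submatrix of $L^{\rm mid}$ with $|d_j-d_k|\le m$. If $r<\infty$, then $2r(1-\eta)=\eta$, and (A3) gives
\[
\hs{L^{\rm mid}-T}^2\lesssim J^{-2s}R_J^2\bigl((C_0J)^\kappa/m\bigr)^{2r}\le J^{-2s}U_J.
\]
If $r=\infty$, then $T=L^{\rm mid}$. Apply Lemma~\ref{lem:band} to $T$ and take $m_*=2\lceil C_1m\rceil$ in \eqref{eq:oracle}. We obtain
\[
\cE_J\lesssim J^{-2s}\Bigl(\frac{J^{2\beta+1}m}N+U_J+\frac{R_J^2J^2}{Nm}+\frac{R_J^2m}N\Bigr)+e_J'\lesssim J^{-2s}(U_J+V_J)+e_J'.
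\]
Combining this with the bound for $m_*=0$ proves \eqref{eq:level}.

\paragraph{Step 4: summation.}
Because $\Delta$ is self-adjoint and $\al'\ge0$,
\begin{equation}\label{eq:sum}
\EG\sum_{J\le M}J^{-2\al'}\hs{\Delta\hP_J}^2\le2\sum_{J\le M}J^{-2\al'}\cE_J\lesssim\rho_N.
\end{equation}
The last bound is Lemma~\ref{lem:series} with $(n,v,y)=(N,u,\eta)$ and $(N^2,2\beta+3,1/2)$. The contribution of the $e_J'$ is negligible.

On $\cG$, we have $\Lambda\preceq2(\hL+\lambda_M)\preceq C\sum_JJ^{-2\al}\hP_J$. If $\al'\le\al$, then $t\mapsto t^{\al'/\al}$ is operator monotone, so $\Lambda^{\al'/\al}\preceq C\sum_JJ^{-2\al'}\hP_J$. Thus \eqref{eq:sum} proves the theorem in this case.

\paragraph{Step 5: smoother test inputs.}
Let $\al'>\al$. We have
\[
\|\Delta\|_{\al'}^2\lesssim\sum_KK^{-2\al'}\hs{\Delta\hP_{<2C_0K}}^2+\sum_{K\le M/(2C_0)}K^{-2\al'}\hs{\Delta\hP_{\ge2C_0K}P_K}^2.
\]
After summing a geometric series in $K$, the first sum is controlled by \eqref{eq:sum}. With $\beta_0=\al\wedge\beta>0$, we will show that
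\begin{equation}\label{eq:leak}
\EG\hs{\Delta\hP_JP_K}^2\lesssim\frac K{N\lambda_K}J^{-2\beta_0}\log^3(2J)\qquad\text{for }2C_0K\le J\le M.
\end{equation}
Minkowski's inequality in $J$ then bounds the expectation of the second sum by a constant times $N^{-1}\sum_{K\le M}K^{1-2(\al'\wedge\beta')}\log^3(2K)$. This is negligible because $\al'>1/2$.

To prove \eqref{eq:leak}, write $\Delta=L^{\rm sig}+L^{\rm noi}-L^0$. Here $L^{\rm sig}$ has blocks $\chi_Bg\theta_B^\dagger$, and $L^{\rm noi}$ has blocks $\chi_B(g\xi_B+\sqrt g\,\xi_B')$. Both vanish on the range of $\hP_M$, so for them we may assume $J<M$.

\emph{The term $L^0$.} By (A3), $\sum_i\|\Ld\phi_i\|^2(\lambda_i\wedge\lambda_J)\lesssim J^{-2\beta_0}$ and $\lambda_M\hs{L^0}^2\lesssim M^{-2\beta_0}$. Hence \eqref{eq:sign} and Lemma~\ref{lem:decouple} give, for every multiplier $F=F\hP_J$,
\begin{equation}\label{eq:TF}
\EG\hs{TFP_K}^2\lesssim\frac K{N\lambda_K}J^{-2\beta_0}.
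\end{equation}
This holds for $T=L^0$ if $J\le M$, and for $T=\Ld$ if $J<M$. The choice $F=\hP_J$ handles $L^0$.

\emph{The signal.} Fix a row $a$ in the basis $\{\psi_a\}$. The blocks and their reflections in the diagonal cut the columns $[J,2J)$ of this row into $O(\log2J)$ intervals. The columns retained by $\chi$ are therefore a disjoint union of $O(\log^22J)$ dyadic subintervals of $[J,2J)$. The Cauchy--Schwarz inequality in each row gives
\[
\hs{L^{\rm sig}\hP_JP_K}^2\lesssim\log^2(2J)\sum_I\hs{\Ld Q_IP_K}^2,
\]
where $I$ runs over all dyadic subintervals of $[J,2J)$. The sum over the intervals of one length is the average of $\hs{\Ld FP_K}^2$ over the multipliers $F=\sum_I\pm Q_I$. There are $O(\log2J)$ lengths, so \eqref{eq:TF} gives the required bound.

\emph{The noise.} Write $L^{\rm noi}=\sum_B\chi_BW_B$, where $W_B$ is the self-adjoint Gaussian operator carried by $B$ and its reflection. Each row meets $O(\log2J)$ blocks in the columns $[J,2J)$, so
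\[
\hs{L^{\rm noi}\hP_JP_K}^2\lesssim\log(2J)\sum_B\chi_B\hs{W_B\hP_JP_K}^2.
\]
Only blocks $B=B(J',h)$ with $J'\le J$ contribute. Each column $b\in[J,2J)$ of $W_B$ has at most $4|B|/J$ nonzero entries. Indeed, if $J'=J$, it has at most $2h$. If $J'<J$, it has at most $J'\wedge h$, and none unless $J\le4(J'\vee h)$.

Given $X\in\cG$, the entries in a row of $W_B$ are independent and centered, with variance $O(J'^{2\al}/N)$. Let $p_B=\P(\chi_B=1\mid X)$. The Cauchy--Schwarz inequality and Gaussian moment equivalence give
\[
\E\bigl[\chi_B\hs{W_B\hP_JP_K}^2\bigm|X\bigr]\lesssim|B|\sqrt{p_B}\,\frac{J'^{2\al}}N\,\frac{\hs{\hP_JP_K}^2}J.
\]
By Lemma~\ref{lem:block}, the sum over $B$ is at most a constant times
\begin{equation}\label{eq:product}
\bigl(1+\hs{\Ld\hP_{\le J}}^2\bigr)\cdot J^{-1}\hs{\hP_JP_K}^2.
\end{equation}
On $\cG$, the second factor has $L^2(\P)$ norm $O(K\lambda_J/(N\lambda_K))$ by Lemma~\ref{lem:far}. For the first, let $T$ be the submatrix with $j\wedge k\ge J$. Then $\hs{\Ld-T}^2\lesssim1+J^{-2s}$, and on $\cG$,
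\[
\hs{T\hP_{\le J}}^2\lesssim(N\lambda_J)^{-1}\sum_n\|Tx_n\|^2.
\]
The right side has $L^2(\P)$ norm $O(J^{-2s})$. So the first factor in \eqref{eq:product} has norm $O(J^{-2\beta_0}/\lambda_J)$ on $\cG$. The Cauchy--Schwarz inequality completes the proof of \eqref{eq:leak}, and hence of the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}
We use Assouad's argument \cite[Ch.~2]{Tsy} in the following form. Let laws be indexed by a uniformly random finite sign vector $\sigma$. Suppose that laws differing in one sign have Kullback--Leibler (KL) divergence at most $1/2$. By Pinsker's inequality, every real-valued estimator of a coordinate of $\sigma$ then has mean squared error at least $1/4$. In our model, the KL divergence between the data laws of $(\Lambda,L)$ and $(\tilde\Lambda,\tilde L)$ is
\begin{equation}\label{eq:KL}
N\,\mathrm{KL}\bigl(\normal(0,\Lambda)\,\|\,\normal(0,\tilde\Lambda)\bigr)+\frac N{2\gamma^2}\hs{(L-\tilde L)\Lambda^{1/2}}^2.
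\end{equation}
Matrices below refer to a fixed orthonormal basis, and $c_*>0$ is a small constant.

\paragraph{The term $\rout$.}
Partition each $[J,2J)$ into groups of consecutive indices. Their common size is the largest dyadic integer not exceeding $J^\kappa$. Let $d_k$ be the first index in the group of $k$, and let $\Lambda=\operatorname{diag}(d_k^{-2\al})$. Then $k/2\le d_k\le k$, and the count in (A2) is at most $k^\kappa+(2k)^\kappa\le3k^\kappa$.

Take $\cJ$ and $q$ from Lemma~\ref{lem:series} with $(n,v,y)=(N,u,\eta)$. For $J\in\cJ$, put
\[
m_J=J^\kappa(Nq^2/J^u)^{1-\eta}\ge J^\kappa.
\]
If $r<\infty$, select the pairs $(j,k)$ with $J\le k<2J$ and $k\le j<k+m_J$. If $r=\infty$, select the pairs $j\ge k$ that lie in a common group of $[J,2J)$. In both cases the number of selected pairs at level $J$ has order $Jm_J$, and they satisfy $d_j-d_k\lesssim m_J$. Set
\[
\Lm_{jk}=\Lm_{kj}=c_*\sigma_{jk}J^\al N^{-1/2}
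\]
on the selected pairs, and set all other entries to zero.

Level $J$ contributes $O(c_*^2q^2)$ to (A3). For $r<\infty$, this follows from $(J^u/N)(m_J/J^\kappa)^{2r+1}=q^2$. For $r=\infty$, it follows from $J^u/N\le q^2$. In the latter case $\Lambda$ is scalar on each group, so diagonalizing within the groups shows that the pair lies in $\cC_\kappa^{\rm com}$. Changing one sign costs $O(c_*^2)$ in \eqref{eq:KL}. For small $c_*$, the Bayes risk is therefore at least a constant times
\[
\sum_{J\in\cJ}J^{-2\al'}Jm_J\frac{J^{2\al}}N=\sum_{J\in\cJ}J^{-2\beta'}q^{2-2\eta}(J^u/N)^\eta\asymp\rout.
\]

\paragraph{The term $\rin$.}
If $\beta\ge1/2$ or $4\beta'>2\beta+3$, then $\rin\lesssim\rout$. So assume neither holds. Take $\cJ$ and $q$ from Lemma~\ref{lem:series} with $(n,v,y)=(N^2,2\beta+3,1/2)$. Every $J\in\cJ$ exceeds a positive power of $N$, and $q^2\gtrsim1/\log N$. Hence the largest dyadic integer $m\le qJ^{1/2-\beta}$ exists and is at most $J/2$. Put
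\[
l=c_*qJ^{-s-1/2},\qquad\vartheta^2=\frac{c_*^2J^2}{Nm}\le\frac{2c_*^2J^{\beta+3/2}}{Nq}\le2c_*^2.
\]
Split $[J,2J)$ into groups of $2m$ consecutive indices. On each group define
\[
L_0=l\begin{pmatrix}\id&0\\0&-\id\end{pmatrix},\qquad
\mathsf A=\frac\vartheta{\sqrt m}\begin{pmatrix}0&-\sigma^\top\\\sigma&0\end{pmatrix},
\]
where each group has its own $m\times m$ sign matrix $\sigma$. Both operators vanish off these groups. Set
\[
\Lambda=e^{\mathsf A}\operatorname{diag}(k^{-2\al})e^{-\mathsf A},\qquad\Ld=e^{\mathsf A}L_0e^{-\mathsf A}.
\]
For small $c_*$, this pair lies in $\cC_\kappa^{\rm com}$ for every $\kappa$.

The exponential is $1$-Lipschitz in the Hilbert--Schmidt norm on antisymmetric matrices. So changing one sign moves $e^{\mathsf A}$ by $O(\vartheta/\sqrt m)$. On the affected group, the eigenvalues of $\Lambda$ have order $J^{-2\al}$ and lie within $O(J^{-2\al}m/J)$ of one another. Scalars are unchanged by conjugation, so $\Lambda$ moves by $O(J^{-2\al}\vartheta\sqrt m/J)$. The Gaussian KL divergence is $O(J^{4\al}\hs{\Lambda-\tilde\Lambda}^2)$. Thus \eqref{eq:KL} is at most a constant times
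\[
\frac{N\vartheta^2m}{J^2}+\frac{NJ^{-2\al}l^2\vartheta^2}m=c_*^2+\frac{c_*^4q^2J^{1-2\beta}}{m^2}\lesssim c_*^2.
\]

Since $\mathsf A$ and $L_0$ anticommute, on each group
\[
\Ld=e^{2\mathsf A}L_0=L_0+2\mathsf AL_0+\mathsf E,\qquad\hs{\mathsf E}\le2l\hs{\mathsf A^2}.
\]
From $\E\hs{\sigma\sigma^\top}^2\le2m^3$ we get $\E\hs{\mathsf E}^2\le16l^2\vartheta^4m$. The lower left block of $2\mathsf AL_0$ is $2l\vartheta m^{-1/2}\sigma$. Hence the Bayes risk for estimating $L_0+2\mathsf AL_0$ on the group is at least $l^2\vartheta^2m$. For small $c_*$, the Bayes risk for $\Ld$ on the group is then at least
\[
\tfrac12l^2\vartheta^2m-16l^2\vartheta^4m\ge\tfrac14l^2\vartheta^2m.
\]
The span of each group is a fixed invariant subspace of $\Lambda$, on which $\Lambda^{\al'/\al}$ has order $J^{-2\al'}$. Summing over groups bounds the total Bayes risk below by a constant times
\[
\sum_{J\in\cJ}J^{1-2\al'}l^2\vartheta^2\asymp\sum_{J\in\cJ}J^{-2\beta'}q\,\frac{J^{\beta+3/2}}N\asymp\rin.\tag*{\qed}
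\]

\subsection{Proof of Theorem~\ref{thm:slow}}
Given integers $1=k_1<k_2<\cdots$, put $v=\sum_{i\ge1}2^{-i/2}\phi_{k_i}$. Let $w^{(k)}$ be the normalization of $\sum_{j\ge k}v_j\phi_j$. Then $w^{(k)}=a_k\phi_k+b_kw^{(k+1)}$ with $a_k^2+b_k^2=1$ and $b_k^2\ge1/2$. Define
\[
\varphi_1=v,\qquad\varphi_{k+1}=b_k\phi_k-a_kw^{(k+1)}.
\]
By induction, $\varphi_1,\dots,\varphi_{k+1}$ form an orthonormal basis of $\operatorname{span}\{\phi_1,\dots,\phi_k,w^{(k+1)}\}$. So $\{\varphi_j\}$ is an orthonormal basis of $H$. The vector $\varphi_{k+1}$ has at least half of its mass on $\phi_k$ and the rest on higher modes. Also $v_1^2=1/2$. This gives the stated inequalities.

Choose increasing $N_i$ with $\delta_{N_i}\le4^{-i}$. Choose successive disjoint finite intervals $S_2,S_3,\dots$ in $\{2,3,\dots\}$ with $\log|S_i|\ge N_i/\gamma^2+2$. Let the $k_i$, $i\ge2$, be independent and uniform on $S_i$. For sample size $N_i$, the KL divergence from $\Ld=v\otimes v$ to the zero operator is at most $N_i/(2\gamma^2)$ by \eqref{eq:KL}. This bounds the mutual information between $k_i$ and the data. By Fano's inequality, every estimator of $k_i$ errs with probability at least $1/2$.

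Apply this to a maximizer $\hat k_i$ of $\ip{\phi_k}{\widehat L_{N_i}\phi_1}$ over $k\in S_i$. Since $\Ld\phi_1=v/\sqrt2$, the event $\hat k_i\ne k_i$ forces $\|(\widehat L_{N_i}-\Ld)\phi_1\|^2\ge2^{-i-2}$. By the reverse Fatou lemma, some $v$ satisfies $\limsup_i\P(\hat k_i\ne k_i\mid v)\ge1/2$. For this $v$, the risk at $N_i$ exceeds $2^{-i-4}\ge2^{i-4}\delta_{N_i}$ for infinitely many $i$.\qed

\section{Supporting lemmas}\label{app:lemmas}
The first five lemmas concern only the inputs. Write $\ip{x_n}{\phi_k}=\sqrt{\lambda_k}\,\zeta_{kn}$, so that the $\zeta_k\in\mathbb R^N$ are independent standard Gaussian vectors. The Gram matrix $G=N^{-1}\sum_k\lambda_k\zeta_k\zeta_k^\top$ has eigenvalues $\mu_1,\dots,\mu_N$.

We use the following result of Koltchinskii and Lounici \cite{KL}. If $\Sigma$ is a trace-class covariance with $\|\Sigma\|\le1$, then the sample covariance of $N$ independent $\normal(0,\Sigma)$ vectors satisfies, for $t\ge1$ and an absolute constant $C$,
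\begin{equation}\label{eq:conc}
\P\Bigl\{\|\widehat\Sigma-\Sigma\|>C\Bigl(\sqrt{\tfrac{\tr\Sigma+t}N}+\tfrac{\tr\Sigma+t}N\Bigr)\Bigr\}\le e^{-t}.
\end{equation}
We also use a consequence of (A1) and (A2):
\begin{equation}\label{eq:weyl}
\text{an interval of length $\ell$ in $[0,t]$ contains $O(\ell+t^\kappa)$ of the $d_j$.}
\end{equation}
To see this, cover these points greedily from the left by disjoint intervals $[d_k,d_k+k^\kappa]$. Their total length is $\ell+O(t^\kappa)$ at most, and (A2) applies to each.

\begin{lemma}[distant frequencies]\label{lem:far}
It holds that $\P(\cG^c)\le e^{-cN}$. Moreover,
\begin{align*}
\bigl(\EG\|\hP_{\ge J}\phi_k\|^4\bigr)^{1/2}&\lesssim\frac{J\lambda_J}{N\lambda_k}&&\text{if }C_0k\le J\le M,\\
\bigl(\EG\|\hP_J\phi_k\|^4\bigr)^{1/2}&\lesssim\frac{J\lambda_k}{N\lambda_J}&&\text{if }J<M\text{ and }k\ge C_0J.
\end{align*}
\end{lemma}
\begin{proof}
By (A1), $\tr(\Lambda(\Lambda+\lambda_J)^{-1})\lesssim J$. The first claim follows from \eqref{eq:conc} with $\Sigma=\Lambda(\Lambda+\lambda_M/2)^{-1}$ and $t=cN$.

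The vector $v=(\Lambda+\lambda_J)^{-1/2}(\hL-\Lambda)\phi_k$ is an average of $N$ independent centered vectors, and its coordinates are quadratic in Gaussians. Hence $(\E\|v\|^4)^{1/2}\lesssim\E\|v\|^2\lesssim\lambda_kJ/N$. On $\cG$,
\[
\sum_a\frac{(\mu_a-\lambda_k)^2}{\mu_a+\lambda_J}\|Q_a\phi_k\|^2=\|(\hL+\lambda_J)^{-1/2}(\hL-\Lambda)\phi_k\|^2\le2\|v\|^2.
\]
By \eqref{eq:C0}, the fraction is $\gtrsim\lambda_k^2/\lambda_J$ for $a\ge J$ in the first case. It is $\gtrsim\lambda_J$ for $J\le a<2J$ in the second.
\end{proof}

\begin{lemma}[local eigenvalue count]\label{lem:count}
If $k\le M$, $t\ge\lambda_k/4$, and $0<\delta\le1$, then
\[
\E\,\#\{a:t<\mu_a\le(1+\delta)t\}\lesssim k^\kappa+\delta k.
\]
\end{lemma}
\begin{proof}
Let $k'=C_0^2k$. Split $G=G_1+G_2$ into the terms with index at most $k'$ and the rest. Apply \eqref{eq:conc} to the tail of $\Lambda$ divided by $\lambda_{k'}$. With probability at least $1-e^{-cN}$, it gives $\|G_2\|\le2\lambda_{k'}\le t/2$. On this event,
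\begin{equation}\label{eq:dilate}
G-(1+\delta)t\succeq(1+2\delta)\Bigl(\frac{G_1}{1+2\delta}+G_2-t\Bigr),
\end{equation}
because the two sides differ by $\delta(t-2G_2)$.

By \eqref{eq:weyl}, there is an integer $m\lesssim k^\kappa+\delta k$ such that $d_{l+m}>(1+2\delta)d_l$ for all $l\le k'$. Then $\lambda_{l+m}\le\lambda_l/(1+2\delta)$, so
\[
\frac{G_1}{1+2\delta}\succeq G_1'=\frac1N\sum_{l\le k'-m}\lambda_{l+m}\zeta_l\zeta_l^\top.
\]
Let $n_t(\cdot)$ count the eigenvalues above $t$. By \eqref{eq:dilate}, $n_{(1+\delta)t}(G)\ge n_t(G_1'+G_2)$ on the same event. The $\zeta_l$ are exchangeable, so $G_1'+G_2$ has the law of $G$ with at most $m$ rank-one terms deleted. Therefore $\E\,n_{(1+\delta)t}(G)\ge\E\,n_t(G)-m-Ne^{-cN}$.
\end{proof}

The next lemma is the main estimate of the paper.

\begin{lemma}[localization of eigenvectors]\label{lem:local}
There is a constant $C_1$ with the following property. Let $j\ge k$, $m\ge k^\kappa\vee(d_j-d_k)$, and $k+m\le N/\log^2N$. Then there is a possibly empty interval of integers $A$, determined by $\mu$, such that $|A|\le C_1m$ and
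\[
\E\|(\id-Q_A)\phi_i\|^2\lesssim\frac{(k+m)^2}{Nm}\qquad\text{for }i\in\{j,k\}.
\]
\end{lemma}
\begin{proof}
Let $c_0$ be a small constant, and put $\delta=m/k$ and $\ep=k^2/(Nm)$. If $\ep\ge c_0$, take $A=\emptyset$. If $\delta\ge c_0$, then $j\lesssim m$. In that case take $A=[1,J)$ for the least $J\ge C_0j$, and apply Lemma~\ref{lem:far}.

So assume $\delta,\ep<c_0$. Since $m\ge1$, we have $N^{-1}\le\ep\delta^2$. Rescale the inputs so that $\lambda_k=1$. Then $|\lambda_j-1|\lesssim\delta$. Let $G^{(i)}$ be $G$ without its $i$th term. For $z=x+\mathrm i\delta$ with $x\in[1/2,2]$, define
\[
f_z(t)=\frac t{t-z},\qquad v_z(t)=\frac{t(1+t)}{|t-z|^2}\qquad(t\ge0).
\]
Each of $|f_z|$, $|f_z|^2$, $|\partial_zf_z|$, $\delta^{-1}\im f_z$, and $\delta^2t(1+t)|f_z'(t)|^2$ is nonnegative and $\lesssim v_z$.

\emph{Mean and variance of traces.}
By Lemma~\ref{lem:count}, an interval of length $\delta$ in $(1/4,4]$ contains $O(m)$ eigenvalues on average. These eigenvalues contribute $O(m/\delta^2)=O(k/\delta)$ to $\E\tr v_z(G)$. Outside $(1/4,4]$, we have $v_z(t)\lesssim t\wedge1$. Also $\sum_a(\mu_a\wedge1)\le k+\sum_{l>k}\hL_{ll}$, which has mean $O(k)$. By interlacing, the same bounds hold for $G^{(i)}$. Thus
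\begin{equation}\label{eq:mean}
\E\tr v_z(G)+\E\tr v_z(G^{(i)})\lesssim k/\delta=N\ep.
\end{equation}
The gradient of $\tr f_z(G)$ with respect to $\zeta_l$ is $2N^{-1}\lambda_lf_z'(G)\zeta_l$. By the singular value decomposition of the inputs, the full gradient has squared norm
\[
\frac4N\sum_{a\le N}|f_z'(\mu_a)|^2\mu_a\ip{\psi_a}{\Lambda\psi_a}.
\]
This is always at most $N^C$. On $\cG$, we have $\ip{\psi_a}{\Lambda\psi_a}\le2(1+\mu_a)$. The Poincar\'e inequality and \eqref{eq:mean} give
\begin{equation}\label{eq:var}
\operatorname{Var}\tr f_z(G)\lesssim\ep/\delta^2.
\end{equation}

\emph{Choice of centers.}
Let $\bar f(z)=N^{-1}\E\tr f_z(G)$. By \eqref{eq:mean}, both $\bar f$ and its derivative are $O(\ep)$. For small $c_0$ and $i\in\{j,k\}$, the map
\[
x\mapsto\lambda_i\bigl(1-\re\bar f(x+\mathrm i\delta)\bigr)
\]
sends $[1/2,2]$ into itself and is $\frac12$-Lipschitz. Its fixed points $t_i$ satisfy $|t_j-t_k|\lesssim|\lambda_j-\lambda_k|\lesssim\delta$.

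\emph{Concentration around the centers.}
Take $z=t_i+\mathrm i\delta$. The Schur complement formula gives
\[
\ip{\phi_i}{(\hL-z)^{-1}\phi_i}=\frac1{\hL_{ii}-z-S},\qquad S=\frac{\lambda_i}N\zeta_i^\top f_z(G^{(i)})\zeta_i.
\]
Here $\im S\ge0$. Since $\zeta_i$ is independent of $G^{(i)}$, \eqref{eq:mean} gives $\E\im S\lesssim\delta\ep$. By the choice of $t_i$,
\[
D:=\hL_{ii}-t_i-\re S=(\hL_{ii}-\lambda_i)-\re\bigl(S-\lambda_i\bar f(z)\bigr).
\]
We estimate $D$ in four parts.
\begin{itemize}
\item The variable $\hL_{ii}-\lambda_i$ has second moment at most $2/N$.
\item The variable $S-\lambda_iN^{-1}\tr f_z(G^{(i)})$ has second moment at most $2N^{-2}\E\tr|f_z|^2(G^{(i)})\lesssim\ep/N$.
\item By interlacing, $N^{-1}|\tr f_z(G^{(i)})-\tr f_z(G)|\le N^{-1}\int|f_z'|\lesssim(N\delta)^{-1}$.
\item By \eqref{eq:var}, $N^{-1}\tr f_z(G)-\bar f(z)$ has second moment $O(\ep/(N\delta)^2)$.
\end{itemize}
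Because $(N\delta)^{-2}\le\ep/N$, we conclude that $\E D^2\lesssim N^{-1}\le\ep\delta^2$. Now
\begin{align*}
\sum_a\frac{(\mu_a-t_i)^2}{(\mu_a-t_i)^2+\delta^2}\|Q_a\phi_i\|^2
&=1-\delta\im\ip{\phi_i}{(\hL-z)^{-1}\phi_i}\\
&=\frac{D^2+(\delta+\im S)\im S}{D^2+(\delta+\im S)^2}\le\frac{D^2}{\delta^2}+\frac{\im S}\delta.
\end{align*}
So the expected mass of $\phi_i$ on $\{a:|\mu_a-t_i|>\delta\}$ is $O(\ep)$.

\emph{Size of the window.}
Let $A'=\{a:|\mu_a-t_k|\le\delta+|t_j-t_k|\}$. Both $\phi_j$ and $\phi_k$ have expected mass $O(\ep)$ outside $A'$. For $z=t_k+\mathrm i\delta$, we have $|A'|\lesssim\delta\im\tr f_z(G)$. By \eqref{eq:mean} and \eqref{eq:var}, the right side has mean $O(m)$ and variance $O(\ep)$. Chebyshev's inequality gives $\P(|A'|>C_1m)\lesssim\ep$ for large $C_1$. Take $A=A'$ if $|A'|\le C_1m$, and $A=\emptyset$ otherwise.
\end{proof}

\begin{lemma}[bands remain bands]\label{lem:band}
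Let $m\ge(C_0J)^\kappa$ and $C_0J+m\le N/\log^2N$. Let $T$ be a deterministic matrix in $\{\phi_k\}$ that is supported on the pairs with $j\wedge k\le C_0J$ and $|d_j-d_k|\le m$. Then
\[
\E\sum_{|a-b|\ge2\lceil C_1m\rceil}\hs{Q_aTQ_b}^2\lesssim\frac{(J+m)^2}{Nm}\hs T^2.
\]
\end{lemma}
\begin{proof}
Cut the integers into cells of length $\lceil C_1m\rceil$. Mark each cell with probability $1/2$, independently of one another and of $X$. Let $S$ be the union of the marked cells. Let $S'$ be the union of the cells that are neither marked nor adjacent to a marked cell. If $|a-b|\ge2\lceil C_1m\rceil$, then $\P(a\in S,\,b\in S')=1/16$. It therefore suffices to bound $\E\hs{Q_STQ_{S'}}^2$ for a fixed marking.

For each pair in the support of $T$, let $A_{jk}$ be the interval from Lemma~\ref{lem:local}. It meets at most two adjacent cells, so it misses $S$ or $S'$. Let $T_1$ consist of the entries for which it misses $S$, and let $T_2=T-T_1$. Both depend only on $\mu$. Applying \eqref{eq:sign} to the columns of $T_1$ gives
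\[
\E\hs{Q_ST_1}^2\le\sum_{j,k}T_{jk}^2\,\E\|(\id-Q_{A_{jk}})\phi_j\|^2\lesssim\frac{(J+m)^2}{Nm}\hs T^2.
\]
The same argument applied to the rows of $T_2$ bounds $\E\hs{T_2Q_{S'}}^2$.
\end{proof}

\begin{lemma}[decoupling]\label{lem:decouple}
Let $2C_0K\le J\le M$ and $i\ge1$. Put $\tau=\lambda_i\wedge\lambda_J$ if $J<M$, and $\tau=\lambda_M$ if $J=M$. Every multiplier $F=F\hP_J$ satisfies
\[
\EG\|P_KF\phi_i\|^2\lesssim\frac{K\tau}{N\lambda_K}.
\]
\end{lemma}
\begin{proof}
Let $\mathcal F$ be the set of multipliers $F=F\hP_J$ that vanish outside $\cG_0$. The event $\cG_0\supset\cG$ depends only on $\mu$, so it suffices to treat $F\in\mathcal F$. Write $w=F\phi_i$. On $\cG$, we have $\ip w{\Lambda w}\lesssim\lambda_J\|w\|^2$, and always $\ip w{\Lambda w}\lesssim\|w\|^2\le1$. If $J<M$, then also $\|w\|^2\lesssim\hL_{ii}/\lambda_J$. Since $\P(\cG^c)\le e^{-cN}$, H\"older's inequality gives
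\begin{equation}\label{eq:energy}
\bigl(\E\ip w{\Lambda w}^2\bigr)^{1/2}\lesssim\tau.
\end{equation}

Let $I=[K,2K)\setminus\{i\}$ and $I'=[1,C_0K]\cup\{i\}$. Fix $k\in I$ and $l\notin I'$. Rotating all inputs in the plane of $\phi_k$ and $\phi_l$ fixes $\mu$ and $\phi_i$, so it rotates $w$ in the same way. We differentiate the expectation of $w_kw_l$ with respect to the angle, once directly and once after moving the rotation onto the Gaussian density. This gives the integration by parts identity
\[
\E[w_l^2-w_k^2]=N(\lambda_k^{-1}-\lambda_l^{-1})\,\E[w_kw_l\hL_{kl}].
\]
Since $\lambda_l\le\lambda_k/8$, it follows that
\begin{equation}\label{eq:rot}
-\E[w_kw_l\hL_{kl}]\le2N^{-1}\lambda_l\,\E w_l^2.
\end{equation}

Let $x=\sup_{F\in\mathcal F}\E\sum_{k\in I}w_k^2\le1$. Take expectations in the identity
\[
\sum_{k\in I}\lambda_kw_k^2=\sum_{k\in I}w_k(\hL w)_k-\sum_{k\in I,\,l\in I'}w_k(\hL-\Lambda)_{kl}w_l-\sum_{k\in I,\,l\notin I'}w_k\hL_{kl}w_l.
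\]
The first term on the right contributes at most $2\lambda_Jx$, because $\hL F/(2\lambda_J)\in\mathcal F$. For the second, consider the matrix $((\hL-\Lambda)_{kl}/\sqrt{\lambda_k\lambda_l})_{k,l\in I'}$. By \eqref{eq:conc}, its operator norm is $O(\sqrt{K/N})$ in $L^4(\P)$. With \eqref{eq:energy}, this term contributes $O(\sqrt{\lambda_KxK\tau/N})$. The third contributes at most $CK\tau/N$ by \eqref{eq:rot} and \eqref{eq:energy}. Hence
\[
\lambda_{2K}x\le2\lambda_Jx+C\sqrt{\lambda_KxK\tau/N}+CK\tau/N.
\]
Since $2\lambda_J\le\lambda_{2K}/4$, we obtain $x\lesssim K\tau/(N\lambda_K)$.

It remains to treat the coordinate $w_i$ when $K\le i<2K$, in which case $\tau=\lambda_J$. We have $w_i^2\le\|\hP_J\phi_i\|^4$, so Lemma~\ref{lem:far} gives $\EG w_i^2\lesssim(J\lambda_J/(N\lambda_K))^2$. This is $O(K\tau/(N\lambda_K))$, because $J\le N$ and $J\lambda_J\lesssim K\lambda_K$.
\end{proof}

The last two lemmas are elementary.

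\begin{lemma}[one block]\label{lem:block}
Condition on $X$, and let $p_B=\P(\chi_B=1\mid X)$. Then
\begin{align*}
|B|\sqrt{p_B}&\lesssim\bigl(\|\theta_B^\dagger\|^2\wedge|B|\bigr)+e^{-c|B|},\\
\E\bigl[\|\theta_B-\theta_B^\dagger\|^2\bigm|X\bigr]&\lesssim\bigl(\|\theta_B^\dagger\|^2\wedge|B|\bigr)+e^{-c|B|}+N^{-2}\|\theta_B^\dagger\|^2.
\end{align*}
\end{lemma}
\begin{proof}
Write $n=|B|$ and $t=\|\theta_B^\dagger\|$. The first bound is trivial if $t^2>n/16$. Otherwise $\|Z_B\|\le\frac74\sqrt n$ with probability at least $1-e^{-n/8}$. The posterior odds are then at most $e^{-15n/32}$, so $p_B\le2e^{-n/8}$.

For the second bound, write
\[
\theta_B-\theta_B^\dagger=\chi_B(g\xi_B+\sqrt g\,\xi_B')-\chi_B(1-g)\theta_B^\dagger-(1-\chi_B)\theta_B^\dagger.
\]
The three terms have second moments $O(n\sqrt{p_B})$, $O(N^{-2}t^2)$, and $(1-p_B)t^2$. The last is $O(t^2\wedge n)$ if $t^2\le64n$. If $t^2>64n$, then $\|Z_B\|\ge5t/8$ with probability at least $1-e^{-t^2/32}$. Since $g\ge1/2$, the odds then exceed $e^{t^2/32}$. So $(1-p_B)t^2\le2t^2e^{-t^2/32}\lesssim1$.
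\end{proof}

\begin{lemma}[dyadic series]\label{lem:series}
Fix $v>0$ and $y\in[0,1]$, put $x=2\beta'/v$, and let $n$ be large. If $\sum_JR_J^2\lesssim1$, then
\[
\sum_JJ^{-2\beta'}\bigl(R_J^2\wedge R_J^{2-2y}(J^v/n)^y\bigr)\lesssim\Phi(n;x,y).
\]
Conversely, define $\cJ$ as follows. If $x<y$, it contains only the largest $J$ with $J^v\le n$. If $x>y$, it is $\{1\}$. If $x=y$, it is $\{J:n^{1/4}\le J^v\le n^{1/2}\}$. With $q=|\cJ|^{-1/2}$, it holds that $J^v/n\le q^2$ on $\cJ$ and
\[
\sum_{J\in\cJ}J^{-2\beta'}q^{2-2y}(J^v/n)^y\asymp\Phi(n;x,y).
\]
\end{lemma}
\begin{proof}
The levels with $J^v>n$ contribute $O(n^{-x})$. The others contribute at most
\[
n^{-y}\sum_{J^v\le n}J^{v(y-x)}R_J^{2-2y}.
\]
If $x\ne y$, use $R_J\lesssim1$ and sum the geometric series. If $x=y$, H\"older's inequality bounds the sum by $O(\log^yn)$. The converse follows by substitution, with $|\cJ|\asymp\log n$ when $x=y$.
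\end{proof}

\section{Proofs of auxiliary results}\label{app:aux}
\begin{proof}[Proof of Fact~\ref{fact:post}]
We have $\sum_n\ip{x_n}{\psi_b}x_n=N\mu_b\psi_b$. Given $X$, the $Y_{ab}$ are therefore independent Gaussians with mean $N\mu_b\ip{\psi_a}{\Ld\psi_b}$ and variance $\gamma^2N\mu_b$. This proves the first claim. For $L$ in the support of the prior, the log likelihood relative to $L=0$ is
\[
\gamma^{-2}\sum_n\bigl(\ip{y_n}{Lx_n}-\tfrac12\|Lx_n\|^2\bigr)=\sum_B\bigl(\ip{Z_B}{\theta_B}-\tfrac12\|\theta_B\|^2\bigr).
\]
Completing the square gives the conditional law $\normal(gZ_B,g\id)$ for a nonzero block. It also multiplies the prior odds by $(N+1)^{-|B|/2}\exp(g\|Z_B\|^2/2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:known}]
The first construction in the proof of Theorem~\ref{thm:lower} uses a single $\Lambda$, so it gives the lower bound.

For the upper bound, fix any ordered eigenbasis of $\Lambda$. By (A1), indices belonging to one eigenspace are comparable. So (A3) holds in this basis with $R$ replaced by $CR$ and $k^\kappa$ by $Ck^\kappa$. Let $w_{jk}=(1\vee(d_j-d_k)/(Ck^\kappa))^{2r}$ and $\rho=\rout$. For $j\ge k$, the statistic
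\[
(N\lambda_k)^{-1}\sum_n\ip{y_n}{\phi_j}\ip{x_n}{\phi_k}
\]
has mean $\Lm_{jk}$ and variance $O(k^{2\al}/N)$. Use it for the entries $(j,k)$ and $(k,j)$ if $k^{2\beta'}w_{jk}\le1/\rho$, and use zero otherwise. The squared bias is $O(\rho)$. By \eqref{eq:weyl}, each $k$ with $k^{2\beta'}\le1/\rho$ retains $O(k^\kappa(\rho k^{2\beta'})^{-1/(2r)})$ indices $j\ge k$. Since $1/\eta=1+1/(2r)$, the variance is at most a constant times
\[
N^{-1}\rho^{1-1/\eta}\sum_{k^{2\beta'}\le1/\rho}k^{u-1-2\beta'/\eta}.
\]
This is $O(\rho)$ in each of the cases $2\beta'/u<\eta$, $2\beta'/u=\eta$, and $2\beta'/u>\eta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
The first case is immediate from Theorem~\ref{thm:upper}. In the second, change the sign of one coordinate of all inputs and outputs. This preserves the law of the data, and it conjugates $T=\LN-\Ld$ by the corresponding reflection. Hence $\E[T_{ij}T_{ik}]=0$ for $j\ne k$. Therefore
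\[
\E\hs{T\Lambda'^{1/2}}^2=\sum_k\ip{\phi_k}{\Lambda'\phi_k}\,\E\|T\phi_k\|^2\lesssim\E\|T\|_{\al'}^2.\qedhere
\]
\end{proof}

\end{document}
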